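\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of Weibel's conjecture for twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Stapleton's theorem that the $K$-groups of a smooth proper connective dg-algebra over a Noetherian scheme of dimension $d$ vanish in degrees below $-d$. The main step shows that a nonzero class in such a degree, over a domain, would stay nonzero after adjoining one of $x$ and $x^{-1}$, for any nonzero $x$ in the fraction field. It would therefore stay nonzero over a valuation ring, which is impossible. We use neither pro-cdh descent nor flattening by blow-ups, and we do not assume the untwisted case.
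\end{abstract}

\section{Introduction}

The negative $K$-groups of a ring $\Lambda$ are defined recursively, following Bass \cite[XII.7]{Bass}, by the exact sequences
\begin{equation}\label{bass}
K_{1-n}(\Lambda[t])\oplus K_{1-n}(\Lambda[t^{-1}])\longrightarrow K_{1-n}(\Lambda[t^{\pm}])\longrightarrow K_{-n}(\Lambda)\longrightarrow 0\qquad(n\geq 1).
\end{equation}
Weibel \cite[Question 2.9]{Wei80} asked whether $K_{-n}$ of a commutative Noetherian ring is zero once $n$ exceeds the dimension. Kerz--Strunk--Tamme \cite{KST} showed that it is, also for schemes. Stapleton \cite[Theorem 1.1]{Sta} then proved the following twisted form, which covers Azumaya algebras.

\begin{theorem}\label{main}
Let $\A$ be a sheaf of smooth proper connective quasi-coherent dg-algebras on a Noetherian scheme $X$ of finite dimension $d$. Then $K_{-n}(\Perf(\A))=0$ for all $n>d$.
\end{theorem}

Stapleton's proof rests on two large theorems. The flattening theorem of Raynaud--Gruson \cite{RG} yields a blow-up on which a given class dies. Pro-cdh descent, in the form due to Land--Tamme \cite{LT}, then shows that the class was zero from the start. The untwisted proofs of Kerz \cite{Kerz} and Kelly--Saito--Tamme \cite{KeST} need only special cases of pro-cdh descent, but keep this plan. Sadhu's treatment of the Azumaya case \cite{Sad} builds on \cite{KST}.

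Our proof uses neither theorem. Let $R$ be a Noetherian domain of dimension $d$ and let $x=b/a$ be a nonzero fraction. The hypersurface
\[
Y=\{au=bv\}\subset\PP^1_R
\]
has dimension at most $d$. Since $R\Gamma(Y,\OO_Y)=R$, pullback to $Y$ is injective on twisted $K$-groups. By induction on $d$ and two Mayer--Vietoris sequences, a nonzero class of degree less than $-d$ stays nonzero over some local domain mapping to $Y$. This forces it to stay nonzero over $R[x]$ or over $R[x^{-1}]$. Zorn's lemma now carries the class to a valuation ring, where the negative groups vanish because of Hilbert's syzygy theorem.

Several ingredients have earlier sources. The scheme $Y$ is the derived blow-up of $(a,b)$, and the injectivity is an easy case of the blow-up formula of Thomason \cite{Tho} and Kerz--Strunk--Tamme \cite[Theorem 3.7]{KST}. The passage to local rings is a variant of a reduction of Kerz--Strunk \cite{KS}. The link between blowing up two elements and valuation rings is familiar from Goodwillie--Lichtenbaum \cite{GL} and Kelly \cite{Kel24}, and our use of Zorn's lemma imitates the classical proof of the extension theorem for places. Kelly--Morrow \cite{KM} proved that valuation rings have no negative $K$-theory, and combined this with cdh descent to reprove the vanishing theorem for homotopy $K$-theory. Our twisted version of their result extends homology modules one at a time, as Stapleton does. What we believe to be new is Proposition \ref{dichotomy}, with its direct proof, and its use in place of a descent theorem for blow-ups.

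Section 2 lists the standard facts we need. Section 3 carries a nonzero class to a valuation ring. Section 4 completes the proof and extends the result to smooth affine morphisms.

\medskip
\noindent\textbf{Conventions:} $K$ is nonconnective $K$-theory. Complexes are graded homologically, and modules over dg-algebras are right modules. Pullbacks, pushforwards and tensor products of complexes are derived. Schemes are quasi-compact and quasi-separated, we write $R$ for $\Spec R$ when convenient, and the empty scheme has dimension $-1$.

\section{Twisted $K$-theory}

Fix a Noetherian scheme $X$ and a sheaf $\A$ of connective quasi-coherent dg-algebras on it, that is, a connective $\mathbb{E}_1$-algebra in $D_{qc}(X)$. Schemes and commutative rings to which we apply $K^\A$ are understood to lie over $X$.

\begin{defin}
For $Y\to X$, let $\A_Y$ be the pullback of $\A$, and let $\Perf(\A_Y)$ be the $\infty$-category of compact $\A_Y$-modules in $D_{qc}(Y)$. The \emph{twisted $K$-theory} of $Y$ is $K^\A(Y)=K(\Perf(\A_Y))$. A class in $K^\A_i(Y)$ \emph{survives} on a $Y$-scheme $Y'$ if its pullback to $Y'$ is nonzero.
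\end{defin}

Equivalently, $K^\A(Y)$ is the value on $\Perf(Y)$ of the localizing invariant $K(-\,\widehat\otimes_{\Perf(X)}\Perf(\A))$, as in \cite{Sta}. Besides \eqref{bass}, we use four facts about $K$-theory.

\begin{enumerate}
\item[(K1)] For quasi-compact opens $U,W\subset Y$ there is a natural long exact sequence
\[
\cdots\to K^\A_{i+1}(U\cap W)\xrightarrow{\partial}K^\A_i(U\cup W)\to K^\A_i(U)\oplus K^\A_i(W)\to\cdots.
\]
This holds for any localizing invariant; see \cite[Theorem 8.1]{TT} and \cite[Proposition A.15]{CMNN}.

\item[(K2)] The functors $R\mapsto K_i^\A(R)$ commute with filtered colimits of rings \cite[Section 9]{BGT}.

\item[(K3)] For a connective dg-algebra $A$ and $i\leq 0$, the map $K_i(A)\to K_i(H_0A)$ is an isomorphism \cite[Theorem 9.53]{BGT}.

\item[(K4)] Let $\Lambda$ be a ring and $n\geq1$. Dividing by a nilpotent ideal does not change $K_{-n}(\Lambda)$. For two-sided ideals $\mathfrak a,\mathfrak b$ there is the Bass--Milnor exact sequence
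\[
K_{1-n}(\Lambda/(\mathfrak a+\mathfrak b))\to K_{-n}(\Lambda/(\mathfrak a\cap\mathfrak b))\to K_{-n}(\Lambda/\mathfrak a)\oplus K_{-n}(\Lambda/\mathfrak b).
\]
See \cite[Chapter XII]{Bass} or \cite[II.2.2 and III.4.3]{Kbook}.
\end{enumerate}

If $U\subset Y$ is a quasi-compact open and $W$ runs over the affine neighbourhoods of a point $y\in Y$, then
\begin{equation}\label{stalk}
\colim_W K_i^\A(U\cap W)\cong K_i^\A(U\times_Y\Spec\OO_{Y,y}).
\end{equation}
Indeed, we may take $Y$ affine. For a principal open $U$ this is (K2), and the general case follows from (K1) by induction on the number of principal opens covering $U$.

\begin{lemma}\label{closed}
Let $I,J$ be ideals of a commutative ring $R$ with $IJ$ nilpotent. For $n\geq1$ there is an exact sequence
\[
K^\A_{1-n}(R/(I+J))\to K^\A_{-n}(R)\to K^\A_{-n}(R/I)\oplus K^\A_{-n}(R/J).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=H_0(\A_R)$. By (K3), $K_i^\A(R/I')=K_i(\Lambda/I'\Lambda)$ for every ideal $I'$ and every $i\leq0$. The ideal $I\Lambda\cap J\Lambda$ is nilpotent, as its square lies in $IJ\Lambda$. Now apply (K4) to $I\Lambda$ and $J\Lambda$.
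\end{proof}

\begin{defin}
A dg-algebra $A$ over a commutative ring $S$ is \emph{proper} if it is a perfect $S$-module, and \emph{smooth} if it is a perfect $A^{op}\otimes_SA$-module. For sheaves, these conditions are imposed on affine opens. Both are stable under base change.
\end{defin}

The next lemma is well known; compare To\"en--Vaqui\'e \cite[Lemma 2.8]{TV}.

\begin{lemma}\label{smooth}
If $A$ is smooth over $S$, then every $A$-module $M$ lies in the thick subcategory generated by $M\otimes_SA$. In particular, if $M$ is perfect over $S$, then it is perfect over $A$.
\end{lemma}

\begin{proof}
The bimodule $A$ lies in the thick subcategory generated by $A\otimes_SA$. Apply $M\otimes_A-$.
\end{proof}

\section{Detecting negative twisted $K$-theory classes}

In this section $\A$ need only be connective. We fix integers $n>d\geq0$ and assume the induction hypothesis
\begin{equation}\tag{$*_d$}\label{IH}
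K^\A_{-m}(Z)=0\quad\text{for all Noetherian $X$-schemes $Z$ with $\dim Z<d$ and all $m\geq d$.}
\end{equation}
Thus both $K^\A_{-n}$ and $K^\A_{1-n}$ vanish in dimension less than $d$.

\begin{lemma}\label{local}
Let $Y$ be Noetherian with $\dim Y\leq d$. Every nonzero $\gamma\in K^\A_{-n}(Y)$ survives on a Noetherian local domain of dimension at most $d$.
\end{lemma}

\begin{proof}
Let $U\subset Y$ be maximal among the opens on which $\gamma$ vanishes, and pick $y\notin U$. We claim that $\gamma$ survives on $R=\OO_{Y,y}$. If not, then by (K2) it vanishes on an affine neighbourhood $W$ of $y$. By (K1), $\gamma|_{U\cup W}=\partial\beta$ for some $\beta\in K^\A_{1-n}(U\cap W)$. The open subscheme $U\times_Y\Spec R$ of $\Spec R$ misses the closed point, so it has dimension less than $d$. By \eqref{IH} and \eqref{stalk}, $\beta$ becomes zero after shrinking $W$. Then $\gamma$ vanishes on $U\cup W$, contrary to the choice of $U$.

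Next, let $\pp$ be a minimal prime of $R$ and let $J$ be the intersection of the other minimal primes, with $J=R$ if there are none. Then $\pp J$ is nilpotent. Also $\pp+J$ lies in no minimal prime, so $\dim R/(\pp+J)<d$. By Lemma \ref{closed} and \eqref{IH}, $\gamma$ survives on $R/\pp$ or on $R/J$. In the first case we are done. In the second we repeat this step with $R/J$, which has fewer minimal primes.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $R$ be a Noetherian domain with $\dim R\leq d$, and let $x\in\Frac(R)^\times$. Every nonzero $\gamma\in K^\A_{-n}(R)$ survives on $R[x]$ or on $R[x^{-1}]$.
\end{proposition}

\begin{proof}
Write $x=b/a$ with $a,b\in R$ nonzero. Let $Y\subset\PP^1_R$ be defined by $au=bv$, where $u,v$ are the homogeneous coordinates, and let $\pi\colon Y\to\Spec R$ be the projection. Since $\PP^1_R$ is integral of dimension $\dim R+1$, we have $\dim Y\leq d$, and there are exact sequences
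\[
0\to\OO_{\PP^1_R}(j-1)\xrightarrow{\ au-bv\ }\OO_{\PP^1_R}(j)\to\OO_Y(j)\to0\qquad(j\in\mathbb Z).
\]
From the cohomology of $\PP^1_R$ we see that each $\pi_*\OO_Y(j)$ is a perfect complex and that $R\to\pi_*\OO_Y$ is an equivalence.

As $\OO_Y(1)$ is ample, the modules $\OO_Y(j)\otimes\A_Y$ generate $\Perf(\A_Y)$ as a thick subcategory. The projection formula gives
\[
\pi_*(\OO_Y(j)\otimes\A_Y)\simeq\pi_*\OO_Y(j)\otimes_R\A_R.
\]
Hence $\pi_*$ restricts to an exact functor $\Perf(\A_Y)\to\Perf(\A_R)$, and the unit $\mathrm{id}\to\pi_*\pi^*$ is an equivalence on $\Perf(\A_R)$. So $\pi^*$ is split injective on $K$-groups, and $\gamma$ survives on $Y$.

By Lemma \ref{local}, $\gamma$ survives along some map $\Spec D\to Y$ with $D$ a local domain. Let $\varphi\colon R\to D$ be the induced homomorphism. Since $D$ is local, $\Spec D$ lands in one of the two standard charts. Exchanging $x$ and $x^{-1}$ if necessary, we get $\varphi(b)=\varphi(a)t$ for some $t\in D$.

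If $\varphi(a)=0$, then $\gamma$ survives on $R/aR$. This contradicts \eqref{IH}, because $\dim R/aR<d$. So $\varphi$ extends to a map $R[1/a]\to\Frac(D)$, which sends $x$ to $t$. Thus $\varphi$ factors through $R[x]$, and $\gamma$ survives on $R[x]$.
\end{proof}

\begin{proposition}\label{zorn}
Let $Y$ be Noetherian with $\dim Y\leq d$. Every nonzero $\gamma\in K^\A_{-n}(Y)$ survives on a valuation ring.
\end{proposition}

\begin{proof}
By Lemma \ref{local} we may assume that $Y=\Spec R$ for a domain $R$, with fraction field $F$. Every finitely generated $R$-subalgebra of $F$ is a Noetherian domain of dimension at most $d$. This follows by adjoining one generator at a time, since $R[b/a]$ is a proper quotient of the domain $R[t]$.

By (K2) and Zorn's lemma, there is a maximal ring $V$ with $R\subset V\subset F$ on which $\gamma$ survives. Suppose that $x\in F^\times$ and that neither $x$ nor $x^{-1}$ lies in $V$. Then $\gamma$ vanishes on $V[x]$ and on $V[x^{-1}]$. By (K2), it already vanishes on $B[x]$ and on $B[x^{-1}]$ for some finitely generated $R$-subalgebra $B\subset V$. By Proposition \ref{dichotomy} it vanishes on $B$, hence on $V$, a contradiction. So $V$ is a valuation ring.
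\end{proof}

\section{Twisted Weibel's conjecture}

It remains to treat valuation rings. The following lemma is classical (see \cite{Nag} and \cite{RG} for the finiteness it contains). We include a proof, so that no form of flattening is assumed.

\begin{lemma}\label{syzygy}
Let $V$ be a valuation ring. Every finitely presented module $M$ over $S=V[t_1,\dots,t_n]$ has a finite resolution by finite free modules.
\end{lemma}

\begin{proof}
Let $G=V[t_0,\dots,t_n]$ with its usual grading. Homogenize a presentation matrix of $M$ to get a graded map $G(-e)^p\to G^q$, and call its image $N$. Setting $t_0=1$ is an exact functor on graded modules. It takes $G(-j)$ to $S$ and $G^q/N$ to $M$. So it suffices to find a finite resolution of $N$ by finite graded free modules.

Each graded piece of $N$ is finitely generated and torsion-free over $V$, hence finite free. Let a bar denote reduction modulo the maximal ideal of $V$. By Hilbert's syzygy theorem, $\bar N$ has a resolution of some finite length $\ell$ by finite graded free $\bar G$-modules. We show by induction on $\ell$ that any graded $G$-module $N$ with these two properties has a resolution of the required kind.

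Lift the first step $\bar E\to\bar N$ of the resolution to a map $E\to N$, with $E$ finite graded free. In each degree this map is surjective by Nakayama's lemma, and hence split over $V$. Therefore its kernel $N'$ is finite free over $V$ in each degree, and $\bar N'=\ker(\bar E\to\bar N)$. If $\ell=0$, then $\bar N'=0$ and so $N'=0$. Otherwise the induction hypothesis applies to $N'$.
\end{proof}

\begin{proposition}\label{valuation}
Let $n\geq1$, and let $C$ be a commutative ring such that all finitely presented $C[t_1,\dots,t_n]$-modules are perfect, for instance a valuation ring. Then $K_{-n}(A)=0$ for every smooth proper connective dg-algebra $A$ over $C$.
\end{proposition}

\begin{proof}
Put $S=C[t_1,\dots,t_n]$ and $T=C[t_1^\pm,\dots,t_n^\pm]$, and let subscripts denote base change from $C$. Let $\Lambda=H_0(A)$. The lowest homology module of a perfect complex is finitely presented, so $\Lambda$ is a finitely presented $C$-module.

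Iterating \eqref{bass} for $\Lambda$ and using (K3), we obtain a surjection $K_0(A_T)\to K_{-n}(A)$ that kills the image of $K_0(A_S)$. It is therefore enough to show that the class of every perfect $A_T$-module $P$ comes from $K_0(A_S)$. Since $A$ is proper, $P$ is perfect over $T$. So it has finitely many nonzero homology modules, and we induct on their number. After a shift, assume that the lowest one is $H=H_0(P)$.

The module $H$ is finitely presented over $T$, and hence over the finite $T$-algebra $\Lambda_T$. Clearing denominators in a presentation matrix gives a finitely presented $\Lambda_S$-module $M$ with $M\otimes_ST\cong H$. Then $M$ is finitely presented over $S$, so it is perfect over $S$. View $M$ as an $A_S$-module through $A_S\to\Lambda_S$. By Lemma \ref{smooth} it is perfect over $A_S$.

Thus $H$ is perfect over $A_T$, and its class comes from $K_0(A_S)$. The fibre $P'$ of the truncation map $P\to H$ is then perfect over $A_T$ and has fewer nonzero homology modules than $P$. Since $[P]=[P']+[H]$, we are done.
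\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{IH} for all $d\geq0$ by induction. The statement $(*_0)$ concerns only the empty scheme. Assume \eqref{IH}, and let $Y$ be a Noetherian $X$-scheme with $\dim Y\leq d$. For $n>d$, a nonzero class in $K^\A_{-n}(Y)$ would survive on a valuation ring $V$, by Proposition \ref{zorn}. But $K^\A_{-n}(V)=K_{-n}(\A_V)=0$ by Lemma \ref{syzygy} and Proposition \ref{valuation}. This proves $(*_{d+1})$. Taking $d=\dim X$ and $Y=X$ gives the theorem.
\end{proof}

For $\A=\OO_X$ this is a proof of Weibel's original vanishing conjecture. The same induction also recovers the relative statement \cite[Theorem 4.3]{Sta}.

\begin{theorem}
Let $X$, $\A$ and $d$ be as in Theorem \ref{main}, and let $f\colon Z\to X$ be smooth and affine. Then $K^\A_{-n}(Z)=0$ for $n>d$. Hence the fibre of $K^\A(X)\to K^\A(Z)$ has no homotopy in degrees below $-d-1$.
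\end{theorem}

\begin{proof}
The sheaf $\mathcal B=\A\otimes f_*\OO_Z$ is connective, and $K^{\mathcal B}(Y)=K^\A(Z\times_XY)$. So the induction above applies to $\mathcal B$, provided that $K^\A$ has no negative homotopy on smooth algebras over a valuation ring $V$. By Proposition \ref{valuation}, it suffices to show that a finitely presented module $M$ over a smooth $V$-algebra $S$ is perfect.

Lemma \ref{syzygy} shows that polynomial rings over $V$ are coherent. Hence $S$ is coherent and $M$ is pseudo-coherent. Since $M$ has Tor-dimension at most $1$ over $V$, the complex $M\otimes_VS$ has finite Tor-dimension over $S$. The diagonal of a smooth morphism is a regular immersion, so $S$ is smooth as a dg-algebra over $V$. By Lemma \ref{smooth}, $M$ has finite Tor-dimension over $S$, and is therefore perfect.
\end{proof}

\begin{rem}
Proposition \ref{dichotomy} fails for $n=d$. Let $k$ be a field of characteristic not $2$, let $R=k[s^2-1,s^3-s]$ be the nodal cubic, and take $x=s$. Then $K_{-1}(R)\cong\mathbb Z$, while $R[x]=k[s]$ and $R[x^{-1}]=k[s^\pm]$ are regular. The class does survive on $Y$, which is the normalization with a projective line attached at the two points over the node, but it vanishes on every local ring of $Y$.

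The Noetherian hypothesis, which we used in particular for the equality $\dim R[t]=\dim R+1$, cannot be dropped either. For each $n\geq2$, Kelly \cite{Kel26} constructs a ring of Krull dimension one with $K_{-n}\neq0$.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{Bass} H. Bass, \emph{Algebraic $K$-theory}, W. A. Benjamin, 1968.

\bibitem{BGT} A. Blumberg, D. Gepner and G. Tabuada, A universal characterization of higher algebraic $K$-theory, \emph{Geom. Topol.} 17 (2013).

\bibitem{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel, Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem{GL} T. Goodwillie and S. Lichtenbaum, A cohomological bound for the $h$-topology, \emph{Amer. J. Math.} 123 (2001).

\bibitem{Kel24} S. Kelly, Non-reduced valuation rings and descent for smooth blowup squares, arXiv:2401.02706.

\bibitem{Kel26} S. Kelly, Some explicit counter-examples to Weibel's conjecture, arXiv:2608.16066.

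\bibitem{KM} S. Kelly and M. Morrow, $K$-theory of valuation rings, \emph{Compos. Math.} 157 (2021).

\bibitem{KeST} S. Kelly, S. Saito and G. Tamme, On pro-cdh descent on derived schemes, arXiv:2407.04378.

\bibitem{Kerz} M. Kerz, On negative algebraic $K$-groups, \emph{Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018}, Vol. II.

\bibitem{KS} M. Kerz and F. Strunk, On the vanishing of negative homotopy $K$-theory, \emph{J. Pure Appl. Algebra} 221 (2017).

\bibitem{KST} M. Kerz, F. Strunk and G. Tamme, Algebraic $K$-theory and descent for blow-ups, \emph{Invent. Math.} 211 (2018).

\bibitem{LT} M. Land and G. Tamme, On the $K$-theory of pullbacks, \emph{Ann. of Math.} 190 (2019).

\bibitem{Nag} M. Nagata, Finitely generated rings over a valuation ring, \emph{J. Math. Kyoto Univ.} 5 (1966).

\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971).

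\bibitem{Sad} V. Sadhu, On the vanishing of twisted negative $K$-theory and homotopy invariance, arXiv:2409.06228.

\bibitem{Sta} J. Stapleton, Weibel's conjecture for twisted $K$-theory, \emph{Ann. K-Theory} 5 (2020); arXiv:2002.00266.

\bibitem{Tho} R. W. Thomason, Les $K$-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire, \emph{Invent. Math.} 112 (1993).

\bibitem{TT} R. W. Thomason and T. Trobaugh, Higher algebraic $K$-theory of schemes and of derived categories, \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990.

\bibitem{TV} B. To\"en and M. Vaqui\'e, Moduli of objects in dg-categories, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40 (2007).

\bibitem{Wei80} C. Weibel, $K$-theory and analytic isomorphisms, \emph{Invent. Math.} 61 (1980).

\bibitem{Kbook} C. Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\end{thebibliography}

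\end{document}
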